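\documentclass[a4paper,10pt,leqno]{amsart}

\title{Perfect towers and acyclic maps of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
Let $n\geq 5$. There is a map from a closed $n$-manifold onto $S^1\times S^{n-1}$ whose point inverses are acyclic, and whose kernel on the fundamental group is non-trivial but contains no non-trivial finitely generated perfect subgroup. So the sufficient condition of Daverman and Tinsley for the existence of acyclic maps is not necessary. The proof rests on inverse sequences of finitely presented groups and a self-embedding of Thompson's group $F$. We also determine all kernels of acyclic maps with zero-dimensional singular set.
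\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quillen's plus construction kills a perfect normal subgroup $P$ of the fundamental group of a space without changing its homology. If the space is a closed manifold $M$ of dimension at least five and $P$ is normally generated by finitely many elements, then the result may be taken to be a closed manifold $N$ again. One obtains a map
\[f\colon M\to N\]
whose homotopy fiber is acyclic. The construction gives no information on the actual point inverses of $f$.

This work is concerned with the question of which subgroups $P$ can be killed if the point inverses themselves are required to be acyclic. We use the terminology of decomposition theory:

\begin{definition}
A compactum is \emph{acyclic} if it has the integral \v{C}ech cohomology of a point. A proper map $f\colon X\to Y$ is \emph{acyclic} if $f\inv(y)$ is acyclic for every $y\in Y$. The \emph{kernel} of $f$ is the kernel of $f_*\colon\pi_1(X)\to\pi_1(Y)$. The \emph{singular set} of $f$ is the closure of the set of all $y\in Y$ such that $f\inv(y)$ has more than one point.
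\end{definition}

Daverman and Tinsley \cite{DT86} proved that if $P$ is the normal closure of a \emph{finitely generated} perfect subgroup of $\pi_1(M)$, then $P$ is the kernel of an acyclic map onto a closed manifold. They used such maps to decompose the corresponding plus cobordisms into closed manifolds of codimension one. Later \cite{DT94} they obtained decompositions of this kind for certain groups without finitely generated perfect subgroups, by means of wild embeddings. This leaves the question whether their condition is necessary for acyclic maps: is the kernel of an acyclic map between closed manifolds always the normal closure of a finitely generated perfect subgroup? To my knowledge the question has remained open. Our main result answers it in the negative:

\begin{theorem}\label{intro:main}
For every $n\geq 5$ there are a closed connected smooth $n$-manifold $M$ and an acyclic map
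\[f\colon M\to S^1\times S^{n-1}\]
with non-trivial kernel, such that $\pi_1(M)$ has no non-trivial finitely generated perfect subgroup.
\end{theorem}

The target cannot be replaced by a manifold with finite fundamental group, since the kernel, which is always perfect, would then be finitely generated. Nor can the map be made tame. We show in Proposition \ref{prop:path_connected} that the condition of Daverman and Tinsley does hold for acyclic maps with path-connected point inverses, and this implies:

\begin{corollary}
Every acyclic map homotopic to the map $f$ of Theorem \ref{intro:main} has a point inverse which is not path-connected. In particular, $f$ is not homotopic to a piecewise linear acyclic map.
\end{corollary}

One would like to know what replaces finite generation. For maps with zero-dimensional singular set there is a purely algebraic answer.

\begin{definition}
A \emph{perfect tower} is an inverse sequence
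\[G_0\leftarrow G_1\leftarrow G_2\leftarrow\cdots\]
of finitely presented groups such that, for every $k\geq 0$,
\begin{enumerate}
\item[(P1)] the image of $G_{k+1}$ lies in the commutator subgroup of $G_k$, and
\item[(P2)] the images of $G_{k+1}$ and $G_{k+2}$ have the same normal closure $P_k$ in $G_k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{intro:classification}
Let $M$ be a closed connected PL manifold of dimension $n\geq 5$, and let $P$ be a normal subgroup of $\pi_1(M)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is the kernel of an acyclic map from $M$ onto a closed topological $n$-manifold, with singular set of dimension at most zero.
\item $P$ is the kernel of the projection $M\to M/A$, where $A\subset M$ is an acyclic compactum such that $M/A$ is an ANR.
\item $P$ is the kernel of an acyclic map from $M$ onto a compact ANR, with singular set of dimension at most zero.
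\item There is a perfect tower with $G_0=\pi_1(M)$ and $P_0=P$.
\end{enumerate}
\end{theorem}

The theorem of Daverman and Tinsley corresponds to towers whose maps are eventually isomorphisms. Thompson's group $F$ carries a tower which is not of this kind (Example \ref{ex:thompson}), and we obtain:

\begin{corollary}\label{intro:F}
Let $M$ be as in Theorem \ref{intro:classification} and let $\psi\colon F\to\pi_1(M)$ be a homomorphism. Then the normal closure of $\psi([F,F])$ is the kernel of an acyclic map from $M$ onto a closed manifold.
\end{corollary}

We do not know whether the restriction on the singular set can be removed from Theorem \ref{intro:classification}, and we do not treat dimension four.

Here is an outline of the construction. Given a perfect tower, we pass to central extensions of its groups in order to realize it by finite 2-complexes $K_k$ and maps $K_{k+1}\to K_k$ which vanish on reduced homology. We embed two copies of $K_1$ in $M$, then two copies of $K_2$ in a regular neighborhood of each of these, and so on. Every nested sequence of neighborhoods has an acyclic intersection, although no single $K_k$ need be acyclic. We collapse each of these intersections to a point. Condition (P2) allows us to contract a small loop in the quotient by pushing it down any prescribed nearby branch of the binary tree. The existence of such a contraction makes the quotient an ANR, and the freedom to choose the branch gives the disjoint disks property.

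Defining sequences of this ramified kind are a standard tool of decomposition theory \cite{Daverman}. Acyclic decompositions were studied by Daverman and Walsh \cite{DW83}, who recognized near 1-movability of the point inverses as the property which governs whether the quotient is an ANR. Condition (P2) is a group-theoretic form of that property.

Sections \ref{section:towers} and \ref{section:complexes} contain the algebraic part of the argument. In section \ref{section:kernel} we extract a perfect tower from an acyclic map. The decomposition space is constructed in section \ref{section:decomposition}, and it is shown to be a manifold in section \ref{section:realization}, which completes the proof of Theorem \ref{intro:classification}. Theorem \ref{intro:main} is proven in section \ref{section:example}. Homology and cohomology have integer coefficients unless others are displayed.

\section{Perfect towers}\label{section:towers}

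We begin with the observation that explains the name.

\begin{lemma}\label{lem:tower}
In a perfect tower, each group $P_k$ is perfect, and it is the normal closure of the image of $G_l$ for every $l>k$.
\end{lemma}

\begin{proof}
By (P1), the image of $G_{k+2}$ in $G_k$ lies in the commutator subgroup of the image of $G_{k+1}$, hence in $[P_k,P_k]$. This subgroup is normal in $G_k$, so it equals $P_k$ by (P2).

The second claim follows by induction on $l-k$, the case $l=k+1$ being the definition. If $l>k+1$, the normal closure of the image of $G_l$ in $G_{k+1}$ is $P_{k+1}$, which contains the image of $G_{k+2}$. So the normal closure of the image of $G_l$ in $G_k$ also contains the image of $G_{k+2}$, and therefore equals $P_k$.
\end{proof}

\begin{example}
Let $H$ be a finitely generated perfect subgroup of a finitely presented group $G$. Write each member of a finite generating set of $H$ as a product of commutators. These equations present a finitely presented perfect group $H_1$ which maps onto $H$. Then
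\[G\leftarrow H_1\xleftarrow{=}H_1\xleftarrow{=}\cdots\]
is a perfect tower in which $P_0$ is the normal closure of $H$.
\end{example}

\begin{example}\label{ex:thompson}
Thompson's group $F$ consists of the orientation-preserving piecewise linear homeomorphisms of $[0,1]$ whose breakpoints are dyadic rationals and whose slopes are powers of $2$. It is finitely presented. Its commutator subgroup consists of the elements which are the identity near $0$ and near $1$, and is simple. See \cite[\S\S 3--4]{CFP} for these facts.

Conjugation with the affine map $[0,1]\to[\frac14,\frac34]$, $x\mapsto \frac14+\frac x2$, followed by extension by the identity, defines an injective homomorphism
\[\varphi\colon F\to [F,F]\subset F.\]
As $[F,F]$ is simple, it is the normal closure in $F$ of both $\varphi(F)$ and $\varphi^2(F)$. Hence
\[F\xleftarrow{\varphi}F\xleftarrow{\varphi}F\xleftarrow{\varphi}\cdots\]
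is a perfect tower. If $\psi\colon F\to G$ is a homomorphism to a finitely presented group, we may replace the first map by $\psi\circ\varphi$. The result is a perfect tower with $G_0=G$ in which $P_0$ is the normal closure of $\psi([F,F])$. Thus Corollary \ref{intro:F} follows from Theorem \ref{intro:classification}.

On the other hand, it is well known that $F$ has no non-trivial finitely generated perfect subgroup. Indeed, let $H\neq 1$ be a finitely generated subgroup, and let $a<1$ be the largest number such that $H$ fixes $[0,a]$ pointwise. The logarithm of the right derivative at $a$ is a homomorphism $H\to\IR$. If it were trivial, the finitely many generators would all be the identity on a larger interval.
\end{example}

\begin{remark}
Not every subgroup that can be killed by a plus construction comes from a perfect tower. Let $G$ be the ascending HNN extension of a free group of rank two along an embedding into its commutator subgroup. The kernel $P$ of $G\to\IZ$ is non-trivial, perfect, locally free, and normally generated by two elements. In a perfect tower with $G_0=G$ and $P_0\subset P$, the image of $G_1$ in $G$ is free. So the image of the perfect group $P_1$ is trivial, hence so is that of $G_2$, and $P_0=1$.
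\end{remark}

\section{Acyclic towers of 2-complexes}\label{section:complexes}

Condition (P1) says that the maps of a perfect tower vanish on $H_1$. The goal of this section is to achieve the same for $H_2$.

\begin{proposition}\label{prop:complexes}
Given a perfect tower $(G_k)$, there are finite connected 2-complexes and based maps
\[K_0\xleftarrow{q_0}K_1\xleftarrow{q_1}K_2\xleftarrow{q_2}\cdots\]
such that each $q_k$ is zero on reduced homology, and such that the groups $\pi_1(K_k)$ form a perfect tower with the same $G_0$ and the same $P_0$.
\end{proposition}

We first deal with the homology of the groups. Recall that a perfect group $P$ has a universal central extension $U\to P$. It maps to every central extension of $P$ by a unique homomorphism over $P$, and $H_1(U)=H_2(U)=0$; see \cite[\S 6.9]{Weibel}.

\begin{lemma}\label{lem:central}
Given a perfect tower $(G_k)$, there is a perfect tower $(\tilde G_k)$ whose maps are zero on $H_2$, together with central extensions $\pi_k\colon\tilde G_k\to G_k$ which commute with the maps of the towers, such that $\pi_0$ is the identity.
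\end{lemma}

\begin{proof}
Let $U_k\to P_k$ be the universal central extension, which exists by Lemma \ref{lem:tower}. Put $\tilde G_0=G_0$. For $k\geq 0$, the fiber product $G_{k+1}\times_{P_k}U_k$ is a central extension of $G_{k+1}$. Choose a finitely generated subgroup
\[\tilde G_{k+1}\subset G_{k+1}\times_{P_k}U_k\]
which maps onto $G_{k+1}$, and let $\pi_{k+1}$ be the projection. Since $G_{k+1}$ is finitely presented, the kernel of $\pi_{k+1}$ is normally generated by finitely many elements. Being central, it is a finitely generated abelian group. Hence $\tilde G_{k+1}$ is finitely presented.

The universal property, applied to the central extension $\pi_k\inv(P_k)\to P_k$, provides a homomorphism $\lambda_k\colon U_k\to\tilde G_k$ over $G_k$. We define the maps of the new tower to be the composites
\[\tilde G_{k+1}\to U_k\xrightarrow{\lambda_k}\tilde G_k.\]
They cover the maps of the given tower. As they factor through $U_k$, they are zero on $H_1$ and on $H_2$. In particular (P1) holds.

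To verify (P2), let $R$ be the normal closure of the image of $\tilde G_{k+2}$ in $\tilde G_k$. Then $\pi_k(R)=P_k$, so $\lambda_k(U_k)\subset R\cdot\ker(\pi_k)$. Since $U_k$ is perfect and $\ker(\pi_k)$ is central,
\[\lambda_k(U_k)=[\lambda_k(U_k),\lambda_k(U_k)]\subset[R,R]\subset R.\]
Thus $R$ contains the image of $\tilde G_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complexes}]
Let $(\tilde G_k)$ be as in Lemma \ref{lem:central}. Notice that $\tilde G_1$ and $G_1$ have the same image in $G_0$, so that $P_0$ has not changed. Choose finite 2-complexes $K_k$ with fundamental groups $\tilde G_k$, and based cellular maps $r_k\colon K_{k+1}\to K_k$ which induce the maps of the tower. By naturality of Hopf's exact sequence
\[\pi_2(K_k)\xrightarrow{h}H_2(K_k)\to H_2(\tilde G_k)\to 0,\]
the image of $H_2(K_{k+1})$ under $r_k$ lies in the image of $h$.

The group $H_2(K_{k+1})$ is a direct summand of the free abelian group $C_2(K_{k+1})$ of cellular 2-chains. So there is a homomorphism $\theta\colon C_2(K_{k+1})\to\pi_2(K_k)$ such that $h\circ\theta=-(r_k)_*$ on $H_2(K_{k+1})$. Change $r_k$ in the interior of each 2-cell $e$ by adding the sphere $\theta(e)$. The new map $q_k$ agrees with $r_k$ on the 1-skeleton, hence on $\pi_1$ and $H_1$. On $H_2$ it induces $(r_k)_*+h\circ\theta=0$.
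\end{proof}

\begin{remark}\label{rem:constant}
Suppose that all groups of the tower are equal to $G$ and all maps are equal to $\varphi\colon G\to G$. Then the choices above can be made independently of $k\geq 1$. We obtain a single finite 2-complex $K$, a central extension $\pi_1(K)\to G$, and a based cellular map $q\colon K\to K$ which covers $\varphi$ on fundamental groups and is zero on reduced homology. The iterates of $q_*$ on $\pi_1(K)$ form a perfect tower.
\end{remark}

\section{The kernel of an acyclic map}\label{section:kernel}

In this section we derive the necessary conditions. We will use the following standard results.

\begin{fact}\label{fact:vietoris}
By the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Spanier}, an acyclic map between locally compact metrizable spaces is an isomorphism on \v{C}ech cohomology. If both spaces are ANRs, it is therefore an isomorphism on singular cohomology, and hence on singular homology.
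\end{fact}

\begin{fact}\label{fact:uct}
Let $X\to X'\to X''$ be maps of finite complexes. If both are zero on homology in positive degrees, then the composite is zero on cohomology in positive degrees. The same holds with homology and cohomology interchanged. This follows from the universal coefficient sequences.
\end{fact}

We say that a free loop \emph{belongs to} a normal subgroup $H$ of the fundamental group if the corresponding conjugacy class is contained in $H$.

\begin{lemma}\label{lem:descent}
Let $f\colon X\to Y$ be a proper surjection with connected point inverses between connected locally compact ANRs. Then $f$ is surjective on fundamental groups. If $H\subset\pi_1(X)$ is a normal subgroup, and each point inverse has a neighborhood all of whose loops belong to $H$, then the kernel of $f$ is contained in $H$.
\end{lemma}

\begin{proof}
The pull-back of the universal cover $\tilde Y$ maps onto $\tilde Y$ by a proper map with connected point inverses. So it is connected, which proves the first claim.

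For the second, consider the covering of $X$ associated to $H$ as a principal $\pi_1(X)/H$-bundle. As $f$ is closed, there is an open cover $(O_i)$ of $Y$ such that the bundle is trivial over each $f\inv(O_i)$. The transition functions are locally constant, hence constant on point inverses. So they descend to locally constant functions on the sets $O_i\cap O_j$. It follows that the bundle is pulled back from $Y$, and every loop in the kernel of $f$ has trivial monodromy.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $f\colon M\to Y$ be an acyclic map from a closed connected PL manifold onto a compact ANR, whose singular set $Z$ has dimension at most zero. Then there is a perfect tower such that $G_0=\pi_1(M)$ and $P_0$ is the kernel of $f$.
\end{proposition}

\begin{proof}
If $Z$ is empty, take $G_k=1$ for $k>0$. Otherwise let $\cala=f\inv(Z)$. We claim that there are compact PL neighborhoods $M=W_0\supset W_1\supset\cdots$ of $\cala$ and open neighborhoods $O_k$ of $Z$, with $W_{k+1}\subset f\inv(O_k)\subset W_k$, such that
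\begin{enumerate}[(a)]
\item $H_1(W_{k+1})\to H_1(W_k)$ is zero, and
\item for each loop $\gamma$ in $W_{k+1}$, the loop $f\circ\gamma$ is null-homotopic in $O_k$.
\end{enumerate}
In fact, given $W_k$, let $O_k=Y-f(M-\interior W_k)$. By Fact \ref{fact:vietoris}, the \v{C}ech cohomology of $\cala$ vanishes in positive degrees. So continuity and Fact \ref{fact:uct} show that (a) holds for every sufficiently small $W_{k+1}$. Since $Y$ is locally contractible and $Z$ is zero-dimensional, $Z$ is covered by finitely many disjoint open sets each of which contracts in $O_k$. So (b) holds for every sufficiently small $W_{k+1}$, too.

Let $G_k$ be the free product of the fundamental groups of the components of $W_k$. After a choice of base paths, the inclusion sends each free factor of $G_{k+1}$ to a free factor of $G_k$. This defines an inverse sequence of finitely presented groups, and (P1) follows from (a).

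To prove (P2), let $\gamma$ be a loop in $W_{k+1}$, and let $O$ be the component of $O_k$ which contains $f\circ\gamma$. The set $f\inv(O)$ is connected. Let $H$ be the normal subgroup of its fundamental group generated by the loops in $W_{k+2}\cap f\inv(O)$. Each point inverse of $f$ is a single point or lies in the interior of $W_{k+2}$. Hence Lemma \ref{lem:descent} applies to $f\inv(O)\to O$, and by (b) the loop $\gamma$ belongs to $H$. As $f\inv(O)$ lies in a component of $W_k$, this proves (P2).

Finally, $P_0$ is contained in the kernel of $f$ by (b), and it contains the kernel by Lemma \ref{lem:descent}.
\end{proof}

The next result places no restriction on the singular set.

\begin{proposition}\label{prop:path_connected}
Let $f\colon M\to Y$ be an acyclic map from a closed connected PL manifold onto a compact ANR. If all point inverses are path-connected, then the kernel of $f$ is the normal closure of a finitely generated perfect subgroup.
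\end{proposition}

\begin{proof}
Let $y\in Y$. Write $f\inv(y)$ as the intersection of a decreasing sequence of connected compact PL neighborhoods $W_k$, and choose a base point in $f\inv(y)$. By a theorem of Krasinkiewicz and Minc \cite{KM}, a path-connected continuum is pointed 1-movable, that is, its fundamental pro-group satisfies the Mittag-Leffler condition. So for large $k$ the image of $\pi_1(W_k)$ in $\pi_1(M)$ is a finitely generated group $H_y$ which does not depend on $k$. By acyclicity and Fact \ref{fact:uct}, $\pi_1(W_l)$ maps to the commutator subgroup of $\pi_1(W_k)$ for large $l$. Hence $H_y$ is perfect. It lies in the kernel of $f$, since $Y$ is locally contractible.

Thus $y$ has an open neighborhood $O_y$ such that all loops in $f\inv(O_y)$ belong to the normal closure of $H_y$. Finitely many of the $O_y$ cover $Y$. The corresponding groups $H_y$, moved to a common base point, generate a finitely generated perfect subgroup of the kernel. By Lemma \ref{lem:descent}, its normal closure is the whole kernel.
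\end{proof}

\section{The decomposition space}\label{section:decomposition}

Throughout this section, $M$ is a closed connected PL manifold of dimension $n\geq 5$, and we are given a perfect tower with $G_0=\pi_1(M)$. Let $K_k$ and $q_k$ be as in Proposition \ref{prop:complexes}. We may assume that the $K_k$ are simplicial 2-complexes. We compose $q_0$ with a map $K_0\to M$ which induces the identity of $G_0$, and from now on we write $K_0=M$.

Let $\Sigma$ be an alphabet with one or two letters. The length of a word $w$ is denoted by $|w|$. Let $Z=\Sigma^{\IN}$, which is a point or a Cantor set. For $c\in Z$, let $c|k$ be the word formed by the first $k$ letters of $c$.

We define compact $n$-dimensional submanifolds $T_w\subset M$ and homotopy equivalences $h_w\colon K_{|w|}\to T_w$, starting with $T_\emptyset=M$ and the identity map. Write $U_w$ for the interior of $T_w$. Suppose that $T_w$ and $h_w$ are defined, and let $k=|w|$. Since $n\geq 5$, general position provides PL embeddings
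\[h_{wa}\colon K_{k+1}\to U_w\qquad(a\in\Sigma)\]
with disjoint images, each homotopic in $T_w$ to $h_w\circ q_k$. Let the $T_{wa}$ be disjoint regular neighborhoods of these images in $U_w$. By Proposition \ref{prop:complexes} and Lemma \ref{lem:tower}, we have:
\begin{enumerate}
\item[(T1)] Each inclusion $T_{wa}\to T_w$ is zero on reduced homology.
\item[(T2)] For all words $v$ which properly extend $w$, the loops in $T_v$ generate the same normal subgroup of $\pi_1(T_w)$. If $w$ is empty, this subgroup is $P_0$.
\end{enumerate}

Put
\[A_c=\bigcap_k T_{c|k},\qquad \cala=\bigcup_{c\in Z}A_c=\bigcap_k\bigcup_{|w|=k}T_w.\]
Each $A_c$ is a continuum, and it is acyclic by (T1) and Fact \ref{fact:uct}. Sending $A_c$ to $c$ defines a continuous surjection $\cala\to Z$. Let
\[f\colon M\to Y:=M\cup_{\cala}Z\]
be the projection to the adjunction space. Then $Y$ is a compact metrizable space, and $f$ is an acyclic map whose singular set lies in $Z$. We identify $Y-Z$ with the non-empty open subset $M-\cala$ of $M$. By the sum theorem of dimension theory, $\dim Y\leq n$.

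The sets $T_w$ and $U_w$ are unions of point inverses. So $O_w:=f(U_w)$ is open and path-connected, and the sets $O_w$ for different words of the same length are disjoint. The sets $O_{c|k}$ form a neighborhood basis of $c$. Fix a metric on $Y$. Compactness of $Z$ implies that
\begin{equation}\label{eq:mesh}
\max_{|w|=k}\diam O_w\to 0\qquad(k\to\infty).
\end{equation}

\begin{proposition}\label{prop:ANR}
The space $Y$ is an ANR, and the kernel of $f$ is $P_0$.
\end{proposition}

The proof depends on three lemmas.

\begin{lemma}\label{lem:general_position}
For each word $w$, the pair $(U_w,U_w-\cala)$ is 2-connected. In particular, $O_w-Z=U_w-\cala$ is path-connected.
\end{lemma}

\begin{proof}
The set $U_w-\cala$ is the increasing union of the open sets $U_w-\bigcup_{|v|=l}T_v$, for $l>|w|$. Each of these is the complement in $U_w$ of a regular neighborhood of a compact polyhedron of codimension at least three. So the claim follows from general position.
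\end{proof}

\begin{lemma}\label{lem:disks}
Let $w$ be a word, $a$ a letter, and $c\in Z\cap O_w$. Then every loop in $O_{wa}-Z$ is null-homotopic in $(O_w-Z)\cup\{c\}$.
\end{lemma}

\begin{proof}
We iterate the following step. Let $u$ be a word, $b$ a letter, and $v$ a word which properly extends $u$. By (T2), a loop in $U_{ub}-\cala$ extends to a map from a disk with finitely many holes into $U_u$ which sends the boundaries of the holes into $U_v$. Apply Lemma \ref{lem:general_position}, first to these boundaries in $U_v$, and then to the whole surface in $U_u$, relative to its boundary. This shows that the extension may be chosen to miss $\cala$.

Let $k=|w|$, so that $w=c|k$. We apply the step to the given loop with $u=c|k$ and $v=c|(k+2)$. Then we apply it to the boundary of each hole with $u=c|(k+1)$ and $v=c|(k+3)$, and so on. We obtain compact sets
\[D^2=D_0\supset D_1\supset D_2\supset\cdots,\]
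each a finite union of disjoint disks in the interior of the previous one, and an extension of the loop to a map
\[D^2-\bigcap_j D_j\to Y-Z\]
which sends $D_j-\interior D_{j+1}$ into $O_{c|(k+j)}$. Send the remaining set $\bigcap_jD_j$ to $c$. Then $D_j$ is a neighborhood of this set and is mapped into $O_{c|(k+j)}$. Hence the extension is continuous.
\end{proof}

\begin{lemma}\label{lem:LC1}
Every loop in $O_{wa}$ is null-homotopic in $O_w$.
\end{lemma}

\begin{proof}
Let $\alpha\colon S^1\to O_{wa}$ be a loop and $k=|w|$. By Lemma \ref{lem:disks}, it suffices to show that $\alpha$ is homotopic in $O_{wa}$ to a loop which is constant or misses $Z$. If $\alpha\inv(Z)=S^1$, then $\alpha$ is constant. Otherwise choose sets
\[J_{k+2}\supset J_{k+3}\supset\cdots,\]
each a finite union of disjoint closed arcs containing $\alpha\inv(Z)$ in its interior, such that $\alpha$ maps each component $I$ of $J_j$ into a set $O_{v(I)}$ with $|v(I)|=j$. The word $v(I)$ extends $wa$, and the end points of $I$ are not mapped to $Z$. Define a loop $\alpha_j$ in $O_{wa}-Z$ by replacing $\alpha$, on each component $I$ of $J_j$, by a path in $O_{v(I)}-Z$ with the same end points. This is possible by Lemma \ref{lem:general_position}.

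The loops $\alpha_j$ and $\alpha_{j+1}$ agree outside the interior of $J_j$. On a component $I$ of $J_j$, both are paths in $O_{v(I)}-Z$. By Lemma \ref{lem:disks}, these paths are homotopic relative to their end points in $O_{v'}\subset O_{wa}$, where $v'$ is $v(I)$ without its last letter. By \eqref{eq:mesh}, the diameters of the tracks of these homotopies tend to zero, and $\alpha_j$ converges uniformly to $\alpha$. So their infinite concatenation is a homotopy from $\alpha_{k+2}$ to $\alpha$.
\end{proof}

Recall that a space is $LC^m$ if every neighborhood of a point contains a smaller one such that all maps of spheres of dimension at most $m$ into the smaller neighborhood are null-homotopic in the larger one. The local Hurewicz theorem \cite{Hurewicz} states that a compactum which is $LC^1$, and locally connected in all degrees in the sense of integral \v{C}ech (or Vietoris) homology, is $LC^m$ for all $m$.

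\begin{proof}[Proof of Proposition \ref{prop:ANR}]
Since $Y-Z$ is a manifold, local conditions need only be checked at points of $Z$. The space $Y$ is $LC^1$ by Lemma \ref{lem:LC1}. By Fact \ref{fact:vietoris}, we have $\check H^*(f(T_w))\cong H^*(T_w)$. So (T1) and Fact \ref{fact:uct} show that the inclusion $f(T_{c|(k+2)})\to f(T_{c|k})$ is zero on reduced \v{C}ech cohomology. Write these compacta as inverse limits of finite complexes and apply Fact \ref{fact:uct} once more. It follows that $f(T_{c|(k+4)})\to f(T_{c|k})$ is zero on the reduced homology pro-groups, and in particular on reduced \v{C}ech homology. By the local Hurewicz theorem, $Y$ is $LC^m$ for all $m$. A finite-dimensional compactum with this property is an ANR \cite[Chapter V, \S 7]{Hu}.

Lemma \ref{lem:LC1}, applied to the empty word, shows that all loops in the sets $U_a$, for $a\in\Sigma$, belong to the kernel of $f$. By (T2), the kernel contains $P_0$. Each point inverse is a single point or lies in some $U_a$, so the reverse inclusion follows from Lemma \ref{lem:descent}.
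\end{proof}

\section{The realization result}\label{section:realization}

We keep the notation of the previous section. Our goal is the following statement:

\begin{proposition}\label{prop:manifold}
If $\Sigma$ has two letters, then $Y$ is a closed topological $n$-manifold.
\end{proposition}

A metric space has the \emph{disjoint disks property} if any two maps of $D^2$ into it can be approximated arbitrarily closely by maps with disjoint images. We use the following recognition theorem.

\begin{theorem}[Edwards, Quinn]\label{thm:recognition}
Let $n\geq 5$, and let $Y$ be a connected finite-dimensional compact ANR such that $H_*(Y,Y-\{y\})\cong H_*(\IR^n,\IR^n-\{0\})$ for all $y\in Y$. If some non-empty open subset of $Y$ is an $n$-manifold and $Y$ has the disjoint disks property, then $Y$ is an $n$-manifold.
\end{theorem}

Indeed, $Y$ is a cell-like image of an $n$-manifold by Quinn \cite{Quinn}, and the cell-like map is a limit of homeomorphisms by Edwards \cite{Edwards}; see also \cite[\S 24]{Daverman}. The disjoint disks property will be a consequence of the next lemma.

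\begin{lemma}\label{lem:dense}
Let $E$ be a dense subset of $Z$. Every map $\alpha\colon D^2\to Y$ can be approximated arbitrarily closely by maps whose image meets $Z$ only in points of $E$.
\end{lemma}

\begin{proof}
Since $D^2$ is a retract of $S^2$, we may consider a map $\alpha\colon S^2\to Y$ instead. Given $\varepsilon>0$, choose $k$ such that $\diam O_w<\varepsilon$ whenever $|w|=k$. Choose a compact surface $S\subset S^2$ which contains $\alpha\inv(Z)$ in its interior and is mapped into $\bigcup_{|v|=k+1}O_v$.

Each component $S'$ of $S$ is mapped into a single set $O_{wa}$ with $|w|=k$, and its boundary circles are mapped into $O_{wa}-Z$. Pick $c\in E\cap O_w$. By Lemma \ref{lem:disks}, each of these circles is null-homotopic in $(O_w-Z)\cup\{c\}$. By Lemma \ref{lem:general_position}, they all lie in the same path component of this space. Hence $\alpha\vert_{\partial S'}$ extends to a map $S'\to(O_w-Z)\cup\{c\}$. We replace $\alpha$ by this extension on every component $S'$. The new map is $\varepsilon$-close to $\alpha$ and has the required property.
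\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:manifold}]
We verify the hypotheses of Theorem \ref{thm:recognition}. The space $Y$ is a connected finite-dimensional compact ANR by Proposition \ref{prop:ANR}, and the open set $Y-Z$ is an $n$-manifold. By (T1), the manifolds $T_a$ are orientable. So for $c\in Z$, Fact \ref{fact:vietoris} and Alexander duality give
\[H_j(Y,Y-\{c\})\cong H_j(M,M-A_c)\cong\check H^{n-j}(A_c).\]
This group is infinite cyclic for $j=n$ and zero otherwise.

It remains to separate two maps $\alpha_1,\alpha_2\colon D^2\to Y$. As $Z$ is a Cantor set, it has disjoint dense subsets $E_1$ and $E_2$. By Lemma \ref{lem:dense} we may assume that the image of $\alpha_i$ meets $Z$ only in $E_i$. Then $B=\alpha_1(D^2)\cap\alpha_2(D^2)$ is a compact subset of the PL manifold $Y-Z$. Choose compact polyhedra $Q_i\subset\alpha_i\inv(Y-Z)$ which are neighborhoods of $\alpha_i\inv(B)$ in $D^2$. Since $n\geq 5$, general position in $Y-Z$ provides arbitrarily small perturbations of the two maps after which $\alpha_1(Q_1)$ and $\alpha_2(Q_2)$ are disjoint. Before the perturbation, the image of the closure of $D^2-Q_1$ under $\alpha_1$ had positive distance from $\alpha_2(D^2)$, and likewise with the indices interchanged. So sufficiently small perturbations have disjoint images.
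\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:classification}]
Each of (i) and (ii) implies (iii), and (iii) implies (iv) by Proposition \ref{prop:necessary}. Assume (iv). If $\Sigma$ has one letter, then $Y=M/\cala$ with $\cala$ acyclic, and Proposition \ref{prop:ANR} gives (ii). If $\Sigma$ has two letters, then Propositions \ref{prop:ANR} and \ref{prop:manifold} give (i).
\end{proof}

\section{Acyclic maps onto \texorpdfstring{$S^1\times S^{n-1}$}{a product of spheres}}\label{section:example}

Corollary \ref{intro:F}, applied to any $M$ with fundamental group $F$, already shows that the condition of Daverman and Tinsley is not necessary. To obtain the target $S^1\times S^{n-1}$ we use a mapping torus.

Apply Remark \ref{rem:constant} to the endomorphism $\varphi$ of Example \ref{ex:thompson}. We get a finite 2-complex $K$ whose fundamental group $\tilde F$ is a central extension of $F$, and a map $q\colon K\to K$ which covers $\varphi$ and is zero on reduced homology. Let $X$ be the mapping torus of $q$, a finite 3-complex. Put $G=\pi_1(X)$, and let $P$ be the kernel of the projection $G\to\IZ$.

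\begin{lemma}\label{lem:group}
\begin{enumerate}[(i)]
\item The infinite cyclic cover $\bar X$ of $X$ has the homology of a point.
\item $P$ is non-trivial, and $G$ has no non-trivial finitely generated perfect subgroup.
\item There is a perfect tower with $G_0=G$ and $P_0=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\bar X$ is the mapping telescope of the iterates of $q$. This proves (i), and shows that
\[P=\colim\bigl(\tilde F\xrightarrow{q_*}\tilde F\xrightarrow{q_*}\cdots\bigr).\]
So $P$ is a central extension of $\colim(F\xrightarrow{\varphi}F\xrightarrow{\varphi}\cdots)$, which is an increasing union of copies of $F$. In particular $P\neq 1$. A finitely generated perfect subgroup of $G$ lies in $P$, and by Example \ref{ex:thompson} it has trivial image in this union. Hence it is abelian, and therefore trivial. This proves (ii).

For (iii), consider the sequence
\[G\xleftarrow{\iota}\tilde F\xleftarrow{q_*}\tilde F\xleftarrow{q_*}\cdots,\]
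where $\iota$ is induced by the inclusion of $K$. Conditions (P1) and (P2) hold for $k\geq 1$ by Remark \ref{rem:constant}. The maps $\iota$ and $\iota\circ q_*$ are conjugate, and the image of each has normal closure $P$. Finally $P$ is perfect by (i). So the conditions hold for $k=0$ as well.
\end{proof}

\begin{lemma}\label{lem:thickening}
For every $n\geq 5$ there is a closed connected orientable smooth $n$-manifold $M$ with fundamental group $G$, whose infinite cyclic cover $\bar M$ has the homology of $S^{n-1}$.
\end{lemma}

\begin{proof}
Let $V_2\subset\IR^{n+1}$ be a smooth regular neighborhood of a 2-complex homotopy equivalent to the 2-skeleton of $X$. The pair $(V_2,\partial V_2)$ is $(n-2)$-connected. So the attaching maps of the 3-cells of $X$ can be represented by disjointly embedded 2-spheres in $\partial V_2$. Their normal bundles are stably trivial and of rank at least three, hence trivial. Attaching 3-handles gives a compact orientable $(n+1)$-manifold $V\simeq X$. Let $M=\partial V$. Since $V$ is built from $M$ by handles of index at least $n-2\geq 3$, the manifold $M$ is connected and has fundamental group $G$.

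Let $\Lambda=\IZ[t,t\inv]$. By Lemma \ref{lem:group}(i), the map $V\to S^1$ is an isomorphism on homology and cohomology with coefficients in $\Lambda$. Poincar\'e duality gives
\[H_j(\bar V,\bar M)\cong H^{n+1-j}(V;\Lambda)\cong H^{n+1-j}(S^1;\Lambda),\]
which is infinite cyclic for $j=n$ and zero otherwise. As $\bar V$ has the homology of a point, the claim follows from the long exact sequence of the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Let $M$ be as in Lemma \ref{lem:thickening}. By Lemma \ref{lem:group}(iii) and Theorem \ref{intro:classification}, there is an acyclic map $f\colon M\to N$ onto a closed $n$-manifold with kernel $P$. In view of Lemma \ref{lem:group}(ii), we only have to identify $N$.

By Lemma \ref{lem:descent}, $\pi_1(N)=G/P\cong\IZ$. The lift $\bar M\to\tilde N$ of $f$ to the universal cover of $N$ is again acyclic. By Fact \ref{fact:vietoris}, the simply-connected manifold $\tilde N$ has the homology, and hence the homotopy type, of $S^{n-1}$. So $N$ is homotopy equivalent to the mapping torus of a self-equivalence of $S^{n-1}$. This equivalence has degree one, because $H_n(N)\cong H_n(M)\cong\IZ$. Thus $N\simeq S^1\times S^{n-1}$. For $n\geq 5$, every closed topological manifold homotopy equivalent to $S^1\times S^{n-1}$ is homeomorphic to it; see for instance \cite{KL}.
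\end{proof}

\end{document}
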